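\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{constraints}{Constraints}
\newtheorem{example}{Example}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ETR}{\textbf{ETR}}
\newcommand{\quant}{\mathcal{Q}}
\newcommand{\pprob}{\mathcal{P}}
\newcommand{\val}{\mathsf{val}}
\newcommand{\Act}{\mathit{Act}}
\newcommand{\reach}{\textnormal{\textsc{reach}}}
\newcommand{\norm}[1]{\lVert #1\rVert}

\title{A Short Proof of ETR-Completeness for Reachability\\
in Parametric Markov Decision Processes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
This article gives an elementary proof of the theorem of Junges, Katoen,
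P\'erez and Winkler that quantitative reachability in parametric Markov chains
and decision processes is complete for the existential theory of the reals.
One reduction, to acyclic chains of depth at most five, covers all comparison
operators, both parameter domains and both quantifiers over strategies. It
starts from an arbitrary existential sentence, and its correctness proof uses
no earlier hardness result and no theorem of real algebraic geometry.
\end{abstract}

\noindent\emph{Keywords:} Parametric Markov decision processes, Parameter
synthesis, Existential theory of the reals

\section{Introduction}

Markov decision processes (MDPs) describe systems that combine choice with
chance. Markov chains (MCs) are the case in which there is nothing to choose.
In their \emph{parametric} versions (pMDPs, pMCs), unknown probabilities are
left as parameters. One parameter may label many transitions, as when a coin of
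unknown bias is tossed several times. A typical synthesis question is then:
``Can the biases be chosen so that the target is reached with probability at
least $1/2$?''

The main result of Junges, Katoen, P\'erez and Winkler~\cite{JKPW} is that such
questions are complete for the \emph{existential theory of the reals} (ETR).
They prove this for pMCs with non-strict comparisons \cite[Thm.~8]{JKPW}, and
for pMDPs with universally quantified strategies and any comparison
\cite[Thm.~10]{JKPW}. Both statements hold for acyclic models, and for
parameters in $[0,1]$ as well as in $(0,1)$. For pMCs with strict comparisons
they prove \textbf{NP}-hardness \cite[Thm.~9]{JKPW}.

A proof of ETR-hardness meets three obstacles. Real variables are unbounded,
whereas probabilities are bounded. A strict comparison is an open condition,
yet it has to express an equation. Finally, polynomials have negative
coefficients, whereas transitions have no negative weights. We remove the first
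two obstacles with one calculus lemma and one explicit polynomial, and the
third by storing a sign in the state. Table~\ref{tab:compare} compares this
with the original proof.

\begin{table}[tb]
\centering\small
\begin{tabular}{|p{2.7cm}|p{4.8cm}|p{3.3cm}|}
\hline
Task & In \cite{JKPW} & Here\\
\hline\hline
Bound a solution & radius bound, imported via \cite{Sch13}
  & Lemma~\ref{lem:dichotomy}, proved in full\\
Separate from zero & minimum bound, imported via \cite{SS17}
  & the same lemma\\
Hard problems & bounded equations and systems of strict inequalities (each
  open and closed), and 3SAT
  & one polynomial (Proposition~\ref{pro:cube})\\
Negative terms & rewrite, shift, rescale, move the threshold
  & one sign bit (Proposition~\ref{pro:chain})\\
\hline
\end{tabular}
\caption{Ingredients of the lower bounds.}
\label{tab:compare}
\end{table}

\subsection*{Related work}

The proof in \cite{JKPW} starts from Schaefer's result that solving quadratic
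equations in the unit ball is ETR-hard \cite[Lemma~3.9]{Sch13}. That result
rests on a doubly exponential bound on the radius of a ball containing a
solution~\cite{GV88}. The strict case follows Schaefer and
\v{S}tefankovi\v{c}~\cite{SS17}, who also need the bound of Jeronimo and
Perrucci on the minimum of a positive polynomial~\cite{JP10}. Polynomials are
turned into pMCs with an identity of Chonev~\cite{Cho19}. For equations over an
\emph{open} cube, a rational change of variables can replace the radius bound
\cite[Lemma~12]{Mil26}, but this does not cover the closed cube.

A single strict inequality over a cube is now known to be ETR-hard. See Kiefer
and Tang~\cite{KT24} for degree six, and Schaefer and
\v{S}tefankovi\v{c}~\cite{SS24} for degree four; the latter credit the bounded
strict case to Ouaknine and Worrell. Suilen and P\'erez apply this to robust
MDPs~\cite{SP26}. Together with Chonev's identity, these results already yield
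ETR-hardness for pMCs with strict comparisons, so we do not claim that
statement as new. This route also imports its estimates: the proof in
\cite{KT24}, for instance, invokes both \cite{Sch13} and \cite{SS17}.

Several of our devices are borrowed. Perturbing a polynomial by pure powers and
estimating the characteristic polynomial of a multiplication matrix is the
method of \cite{JP10}. Closest to us is Meiburg \cite[Lemma~2]{Mei26}, who uses
the same sixth powers and essentially the determinant of our auxiliary claim to
bound the minimum of a coercive quartic, after citing the radius bound.
Rescaling by repeated squaring is standard~\cite{Sch13}, and a squaring chain
inside a single inequality occurs in \cite{KT24}. Sampling a monomial and
multiplying signs is familiar from unbounded-error query
algorithms~\cite{BVW07}. Our upper bound is a condensed form of the ranking
encodings in \cite{JKPW}.

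\subsection*{Contributions}

Our contribution is the proof, which is simpler in three respects.
\begin{itemize}
\item \emph{One elementary lemma replaces both imported bounds
  (Lemma~\ref{lem:dichotomy}).} A certain continuous function eventually avoids
  a certain value. If it stays below, we obtain the radius bound. If it stays
  above, we obtain the separation from zero.
\item \emph{One polynomial serves all variants (Proposition~\ref{pro:cube}).}
  It is either negative somewhere in the open cube or positive on the whole
  closed cube. No pMDP gadget, 3SAT reduction or reduction between variants is
  needed.
\item \emph{The pMC is read off the polynomial as it stands
  (Proposition~\ref{pro:chain}).} Negative terms are not rewritten, and the
  threshold is $1/2$ by construction.
\end{itemize}

\section{Preliminaries}

For a polynomial $h$, let $\norm{h}$ be the sum of the absolute values of its
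coefficients. This norm is subadditive and submultiplicative.

\subsection{Existential theory of the reals}

A problem belongs to the class \ETR{} if it reduces, by a polynomial-time
many-one reduction, to the truth of existential sentences over
$(\RR,+,\cdot,0,1,<)$. We use a classical normal form~\cite{BSS89,SS17} and
include its proof.

\begin{definition}[Normal polynomial]
A polynomial $f\in\ZZ[x_1,\dots,x_n]$ is \emph{normal} if $f\ge0$ on $\RR^n$,
$\deg f\le4$, $n\ge4$ and $\norm f\le2^n$.
\end{definition}

\begin{lemma}\label{lem:normal}
From an existential sentence one can compute in polynomial time a normal
polynomial, in polynomially many variables, that has a real zero iff the
sentence is true.
\end{lemma}
\begin{proof}
Write the quantifier-free part using $\land$, $\lor$ and atoms $u\ge0$ and
$u>0$. Replace these atoms by $u-z^2=0$ and $uz^2-1=0$, respectively, each with
a fresh existential variable $z$. Replace $u=0\lor v=0$ by $uv=0$, and
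$u=0\land v=0$ by $u^2+v^2=0$. The result says that an arithmetic circuit of
polynomial size outputs zero. With one new variable per gate, this becomes a
system of equations $q_j=0$ of degree at most two. Take $f=\sum_jq_j^2$, and add
unused variables until $n\ge4$ and $2^n\ge\norm f$.
\end{proof}

\subsection{Parametric Markov models}

\begin{definition}[Simple pMDP \cite{JKPW}]
A \emph{simple pMDP} has finite sets $S$ of states and $X$ of parameters, an
initial state $\iota$, and a finite non-empty set $\Act(s)$ of actions for each
state $s$. Each label $\pprob(s,\alpha,s')$ is a non-negative rational, or $x$,
or $1-x$, for some $x\in X$. For $\alpha\in\Act(s)$, the sum
$\sum_{s'}\pprob(s,\alpha,s')$ is identically $1$. A \emph{pMC} has one action
per state.
\end{definition}

A model is \emph{acyclic} if its only cycles are loops at absorbing states. Its
\emph{depth} is then the largest number of steps before absorption. A valuation
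$\val$ is \emph{well-defined} (wd) if it lies in $[0,1]^X$, and
\emph{graph-preserving} (gp) if it lies in $(0,1)^X$. Substituting it gives an
MDP. A \emph{strategy} $\sigma$ selects one action in each state. We write
$\Pr^\sigma_\val(\lozenge T)$ for the probability of reaching $T\subseteq S$
from $\iota$, and drop $\sigma$ for pMCs.

For the upper bound only, we use the textbook facts on value iteration
\cite[Sect.~10.6.1]{BK08}. In a finite MDP and for
$\mathrm{opt}\in\{\min,\max\}$, let $v^{\mathrm{opt}}_s$ be the optimal
probability, over all strategies, of reaching $T$ from $s$. Consider the
operator that maps a vector $p$ to the vector with entries $1$ on $T$ and
$\mathrm{opt}_\alpha\sum_{s'}\pprob(s,\alpha,s')p_{s'}$ at $s\notin T$. Then
$v^{\mathrm{opt}}$ is a fixed point of this operator, and it is the limit of
the iterates that start from the indicator vector of $T$.

\subsection{Problem statement}

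Let $\quant\in\{\exists,\forall\}$, ${\bowtie}\in\{<,\le,\ge,>\}$ and
$*\in\{\mathrm{wd},\mathrm{gp}\}$. Given a simple pMDP, with constants in
binary, and a target set $T$, the problem $\quant\reach^{\bowtie}_*$ asks
whether some valuation $\val$ of type $*$ satisfies
\[
  \quant\,\sigma:\quad \Pr\nolimits^\sigma_\val(\lozenge T)\bowtie\tfrac12 .
\]
Its restriction to pMCs is $\reach^{\bowtie}_*$.

\section{Quantitative Reachability Problems}

The following statement contains Theorems~8, 9 and~10 of \cite{JKPW}.

\begin{theorem}\label{thm:main}
All problems $\reach^{\bowtie}_*$ and $\quant\reach^{\bowtie}_*$ are
\ETR-complete. Hardness holds for acyclic simple pMCs of depth at most five.
\end{theorem}

We first give the encoding into the ETR and then the reduction from it.

\subsection{ETR encoding}

\begin{constraints}\label{con:enc}
The variables are the parameters, restricted to $[0,1]$ or $(0,1)$ according to
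$*$, together with $p_s\in[0,1]$ and a rank $\rho_s\in\RR$ for each state. We
require $p_\iota\bowtie\frac12$, and $p_s=1$ for $s\in T$. Abbreviate
$p_{s,\alpha}=\sum_{s'}\pprob(s,\alpha,s')p_{s'}$. For each $s\notin T$ we
require, if ${\bowtie}\in\{<,\le\}$,
\begin{equation}\label{eq:upper}
  \quant\,\alpha\in\Act(s):\ p_s\ge p_{s,\alpha},
\end{equation}
and otherwise
\begin{equation}\label{eq:lower}
  p_s=0\ \lor\ \quant\,\alpha\in\Act(s):
  \Bigl(p_s\le p_{s,\alpha}\land
  \bigvee_{s'}\bigl(\pprob(s,\alpha,s')>0\land\rho_{s'}<\rho_s\bigr)\Bigr).
\end{equation}
Quantifiers over actions stand for finite conjunctions or disjunctions.
\end{constraints}

\begin{proposition}\label{pro:member}
Constraints~\ref{con:enc} are satisfiable iff the given instance of
$\quant\reach^{\bowtie}_*$ is positive. Hence all these problems are in \ETR.
\end{proposition}
\begin{proof}
Take a solution. If $\quant=\forall$, let $\sigma$ be any strategy. If
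$\quant=\exists$, let $\sigma$ select a witnessing action wherever there is
one. Let $v_s$ be the probability of reaching $T$ from $s$ under $\sigma$. It
suffices to show $v\le p$ in case \eqref{eq:upper} and $v\ge p$ in case
\eqref{eq:lower}.

In case \eqref{eq:upper}, induction on $j$ shows that $p_s$ bounds the
probability of reaching $T$ from $s$ within $j$ steps, so $v\le p$. In case
\eqref{eq:lower}, suppose $\delta=\max_s(p_s-v_s)>0$, and take a maximiser $s$
of least rank. Then $s\notin T$ and $p_s>0$, so
\[
  \delta\le\sum_{s'}\pprob(s,\sigma(s),s')\,(p_{s'}-v_{s'})\le\delta .
\]
Thus all successors of $s$ under $\sigma$ are maximisers. One of them has
smaller rank, a contradiction.

Conversely, fix a valuation that witnesses a positive instance, and let
$\quant=\forall$. In case \eqref{eq:upper} take $p=v^{\max}$. In case
\eqref{eq:lower} take $p=v^{\min}$ and, where $p_s>0$, let $\rho_s$ be the index
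of the first iterate that is positive at $s$. If such an $s$ is not in $T$,
every action has a successor at which the preceding iterate is positive, as
required. For $\quant=\exists$, apply the same argument to the MC induced by a
witnessing strategy. The constraints have polynomial size.
\end{proof}

\subsection{Lower bounds}

Fix a normal polynomial $f$ in $n$ variables, and put $k=4n$ and $E=2^k=16^n$.

\paragraph{Zeros and near-zeros}
The only estimate we need is the following.

\begin{lemma}\label{lem:dichotomy}
One of the following holds.
\begin{itemize}
\item[(a)] $f$ has a zero in $(-2^E,2^E)^n$.
\item[(b)] For every real $r\ge2^E$, we have $f>r^{-E}$ on $[-r,r]^n$.
\end{itemize}
\end{lemma}
\begin{proof}
Put $N=5^n$ and $H=2^E$. Since $n\ge4$, we have
\begin{equation}\label{eq:sizes}
  E\ge4n(n+1)N\ge7(N+1).
\end{equation}
For $t>0$ let
\[
  g(t,x)=6t\,f(x)+\sum_{i=1}^nx_i^6,
  \qquad
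  \mu(t)=\min_{x\in\RR^n}g(t,x).
\]
The minimum exists because $g\ge\sum_ix_i^6$. As a minimum of affine functions
of $t$, the function $\mu$ is concave, and hence continuous, on $(0,\infty)$.

\medskip\noindent\emph{Auxiliary claim.}
There is a non-zero $\chi\in\ZZ[t,z]$, of degree $N$ in $z$ and with
$\norm\chi\le H$, such that $\chi(t,\mu(t))=0$ for all $t>0$.

\medskip\noindent\emph{Proof of the auxiliary claim.}
A minimiser $a$ of $g(t,\cdot)$ satisfies $a_i^5=-t\,\partial_if(a)$ for all
$i$. For each $\beta\in B=\{0,\dots,4\}^n$, rewrite the polynomial
$g\,x^\beta\in\ZZ[t,x]$ in rounds. In one round, in every term divisible by some
$x_i^5$, replace one such factor by $-t\,\partial_if$. This preserves the value
at $(t,a)$, and lowers the $x$-degree of each rewritten term by at least two.
The initial $x$-degree is at most $4n+6$, so after $2n+1$ rounds nothing is left
to rewrite. The result has the form
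\[
  \sum_{\gamma\in B}M_{\beta\gamma}(t)\,x^\gamma
  \qquad\text{with } M_{\beta\gamma}\in\ZZ[t].
\]
The initial norm is at most $n+6\cdot2^n<4^n$. As
$\norm{\partial_if}\le4\cdot2^n\le4^n$, each round multiplies the norm by at
most $4^n$. Hence $\sum_\gamma\norm{M_{\beta\gamma}}<2^{4n(n+1)}$.

Evaluation at $(t,a)$ gives
$\mu(t)\,a^\beta=\sum_\gamma M_{\beta\gamma}(t)\,a^\gamma$ for all $\beta$. The
vector $(a^\gamma)_{\gamma\in B}$ has the entry $1$ at $\gamma=0$, so $\mu(t)$
is an eigenvalue of the $N\times N$ matrix $M(t)$. Take $\chi=\det(zI-M(t))$. By
the Leibniz formula, the norm of a determinant is at most the product of the
row sums of the norms of its entries. Thus $\norm\chi\le2^{4n(n+1)N}\le H$ by
\eqref{eq:sizes}.

\medskip\noindent\emph{The function $\mu$ eventually avoids $H$.}
Write $\chi=c(z)t^d+(\text{lower powers of }t)$ with $c\ne0$. Suppose that
$t\ge1$ and $z=\mu(t)\ge H$. Then $|c(z)|\ge1$. This is clear if the integer
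polynomial $c$ is constant, and if it has degree $e\ge1$ then
$|c(z)|\ge z^e-(H-1)z^{e-1}\ge1$. Now $\chi(t,z)=0$ gives
$t^d\le|c(z)|\,t^d\le Hz^Nt^{d-1}\le z^{N+1}t^{d-1}$. We have shown:
\begin{equation}\label{eq:growth}
  t\ge1\ \text{ and }\ \mu(t)\ge H
  \quad\Longrightarrow\quad t\le\mu(t)^{N+1}.
\end{equation}
In particular, $\mu(t)\ne H$ for $t>H^{N+1}$. By continuity, either $\mu<H$
throughout this interval or $\mu>H$ throughout.

In the first case, the minimisers $a$ satisfy $\sum_ia_i^6<H$ and
$f(a)<H/(6t)$. As $t\to\infty$ they have a limit point. It is a zero of $f$
whose coordinates have absolute value at most $H^{1/6}<H$. This is~(a).

In the second case, let $r\ge H$ and $x\in[-r,r]^n$, and take
$t=r^E>H^{N+1}$. By \eqref{eq:growth} and \eqref{eq:sizes}, and since $r>n+6$,
\[
  6r^Ef(x)+nr^6\ \ge\ \mu(t)\ \ge\ r^{E/(N+1)}\ \ge\ r^7\ >\ nr^6+6 .
\]
Hence $f(x)>r^{-E}$. This is~(b).
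\end{proof}

\paragraph{One polynomial for all variants}
Let $m=2k$. Take new variables $y_1,\dots,y_m$, let $y_0$ denote the constant
$\frac12$, and define
\begin{equation}\label{eq:F}
  F(x,y)=y_k^4\,f(x/y_k)+\sum_{j=1}^m\bigl(2y_j-y_{j-1}^2\bigr)^2-y_m^2 .
\end{equation}
The first summand is a polynomial because $\deg f\le4$. It is non-negative, also
at $y_k=0$ by continuity. So $F$ has degree at most four, and it is computable
from $f$ in polynomial time. Intuitively, the $y_j$ shrink by repeated squaring.
The middle one scales a zero of $f$ into the cube, and the last one is the
tolerated error.

\begin{proposition}\label{pro:cube}
If $f$ has a real zero, then $F<0$ somewhere in $(-1,1)^{n+m}$. Otherwise $F>0$
everywhere on $[-1,1]^{n+m}$.
\end{proposition}
\begin{proof}
If $f$ has a zero, then alternative~(b) of Lemma~\ref{lem:dichotomy} fails, so
there is a zero $a$ as in~(a). Set $y_j=y_{j-1}^2/2$ for $1\le j\le m$, and
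$x=y_ka$. Then $0<y_j\le2^{-2^j}$, and in particular $y_k\le2^{-E}$. So $(x,y)$
lies in the open cube, and $F(x,y)=-y_m^2<0$.

If $f$ has no zero, then (b) holds. Suppose that $F(x,y)\le0$ at a point of the
closed cube. Each non-negative summand of \eqref{eq:F} is then at most $y_m^2$.
In particular $|2y_j-y_{j-1}^2|\le|y_m|$ for $1\le j\le m$. Therefore
$|y_j|\ge|y_m|$ implies
\begin{equation}\label{eq:squares}
  |y_j|\le y_{j-1}^2\le3|y_j|,
\end{equation}
which in turn implies $|y_{j-1}|\ge y_{j-1}^2\ge|y_m|$. By downward induction
from $j=m$, \eqref{eq:squares} holds for all $1\le j\le m$.

As $y_0=\frac12$, the right inequality shows that no $y_j$ is zero. The left
one gives $|y_k|\le2^{-E}$ and $|y_m|\le|y_k|^E$. Put $r=1/|y_k|\ge2^E$. Then
$x/y_k\in[-r,r]^n$ and
\[
  f(x/y_k)\le y_m^2/y_k^4\le r^{4-2E}\le r^{-E},
\]
contradicting~(b).
\end{proof}

\paragraph{From polynomials to pMCs}
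A coin that shows $+1$ with probability $\tilde u$, and $-1$ otherwise, has mean
$u=2\tilde u-1$. Means of independent tosses multiply. A chain can therefore
evaluate a monomial by remembering a single sign.

\begin{figure}[tb]
\centering
\begin{tikzpicture}[every node/.style={font=\scriptsize},
  st/.style={draw,rounded corners,minimum size=16pt}]
\node[st] (i) at (0,0) {$\iota$};
\node[st] (a) at (2,1.6) {$(-1,uv)$};
\node[st] (b) at (5,1.6) {$(-1,v)$};
\node[st] (c) at (5,0) {$(+1,v)$};
\node[st] (d) at (9,1.6) {$(-1,\varepsilon)$};
\node[st] (e) at (9,0) {$(+1,\varepsilon)$};
\draw[->] (-0.7,0) -- (i);
\draw[->] (i) -- node[above left] {$2/3$} (a);
\draw[->] (i) -- node[below] {$1/3$} (c);
\draw[->] (a) -- node[above] {$\tilde u$} (b);
\draw[->] (a) -- node[sloped,below] {$1-\tilde u$} (c);
\draw[->] (b) -- node[above] {$\tilde v$} (d);
\draw[->] (c) -- node[below] {$\tilde v$} (e);
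\draw[->] (b) -- node[sloped,below,pos=0.15] {$1-\tilde v$} (e);
\draw[->] (c) -- node[sloped,below,pos=0.85] {$1-\tilde v$} (d);
\end{tikzpicture}
\caption{Reachable part of the pMC for $-2uv+v$. The two rightmost states are
absorbing.}
\label{fig:chain}
\end{figure}

\begin{example}
The pMC in Figure~\ref{fig:chain} picks a term of $-2uv+v$ and then tosses one
coin per factor. Its final sign has mean $\frac13(-2uv+v)$. It thus ends with
sign $+1$ with probability $\frac12+\frac16(-2uv+v)$.
\end{example}

\begin{proposition}\label{pro:chain}
Let $G\in\QQ[u_1,\dots,u_\ell]$ be non-zero and of degree at most four. One can
construct in polynomial time an acyclic simple pMC of depth at most five, with
parameters $\tilde u_1,\dots,\tilde u_\ell$ and target sets $T_+$ and $T_-$,
such that for all $\val\in[0,1]^\ell$,
\[
  \Pr\nolimits_\val(\lozenge T_\pm)=\frac12\pm\frac{G(2\val-1)}{2\norm G}.
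\]
Here $2\val-1$ is taken coordinatewise.
\end{proposition}
\begin{proof}
Write $G=\sum_wc_ww$ with $c_w\ne0$, and spell each monomial $w$ as a word over
the variables. The states are $\iota$ and all pairs $(b,w)$, where $b=\pm1$ and
$w$ is a suffix of one of these words, possibly the empty word $\varepsilon$.
The transitions are
\[
  \iota\xrightarrow{\;|c_w|/\norm G\;}(\operatorname{sgn}c_w,w),\qquad
  (b,u_iw)\xrightarrow{\;\tilde u_i\;}(b,w),\qquad
  (b,u_iw)\xrightarrow{\;1-\tilde u_i\;}(-b,w).
\]
The states $(\pm1,\varepsilon)$ are absorbing, and
$T_\pm=\{(\pm1,\varepsilon)\}$. By induction on the length of $w$, the expected
final sign from $(b,w)$ is $b$ times the value of the monomial $w$ at $2\val-1$.
Hence the probabilities of reaching $T_+$ and $T_-$ from $\iota$ have
difference $G(2\val-1)/\norm G$. Their sum is $1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
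Membership is Proposition~\ref{pro:member}. For hardness, take an existential
sentence, and compute $f$ by Lemma~\ref{lem:normal} and $F$ by \eqref{eq:F}. By
Proposition~\ref{pro:cube}, $F$ is non-zero. Construct the pMC of
Proposition~\ref{pro:chain} for $G=F$. The map $\val\mapsto2\val-1$ takes the
graph-preserving valuations onto the open cube, and the well-defined ones onto
the closed cube. Proposition~\ref{pro:cube} therefore gives:
\begin{itemize}
\item If the sentence is true, then some graph-preserving valuation satisfies
  \[\Pr\nolimits_\val(\lozenge T_+)<\tfrac12<\Pr\nolimits_\val(\lozenge T_-).\]
\item If the sentence is false, then every well-defined valuation satisfies
  \[\Pr\nolimits_\val(\lozenge T_+)>\tfrac12>\Pr\nolimits_\val(\lozenge T_-).\]
\end{itemize}
Choose the target $T_+$ for ${\bowtie}\in\{<,\le\}$, and $T_-$ for
${\bowtie}\in\{>,\ge\}$. Graph-preserving valuations are well-defined, so for
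either domain the instance of $\reach^{\bowtie}_*$ is positive iff the sentence
is true. A pMC is a pMDP with exactly one strategy, so the same instance serves
for $\exists\reach^{\bowtie}_*$ and $\forall\reach^{\bowtie}_*$.
\end{proof}

\section{Conclusions}

We have derived the ETR-completeness results of \cite{JKPW} from a single
reduction. It writes down the polynomial \eqref{eq:F}, samples one of its terms
and tosses at most four coins. The exponentially large matrix and the doubly
exponential numbers occur only in the analysis. The proof also shows why the
variants have the same complexity: on the constructed instances, strictness,
graph preservation and nondeterminism have no effect on the answer.

The number of parameters grows with the sentence. The argument therefore gives
no lower bound for pMDPs with a fixed number of parameters, a separate question
raised in \cite{JKPW}.

\end{document}
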